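# Thompson's Group $F$ is Minimally Almost Convex for Suitable Generators

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that for every $\varepsilon>0$, Thompson's group $F$ has a finite generating set whose convexity function is eventually at most $\varepsilon n$. In particular, $F$ is minimally almost convex with respect to some generating sets, so the theorem of J. Belk and K.-U. Bux does not extend to all of them. We also show that every finite generating set can be made maximally nonconvex by adding two elements. Our main tool is a description of the elements of $F$ as binary search trees. No exact length formula is needed.

Fix a group $G$ and a finite generating set $S$, and write $B_n$ for the $n$-ball in the Cayley graph. The *convexity function* $c_S(n)$ is the least number such that any two elements of $B_n$ at distance 2 are joined inside $B_n$ by a path of at most that length. A detour through the identity shows that $c_S(n)\le 2n$.

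**Definition.** The pair $(G,S)$ is *almost convex* if $c_S$ is bounded. It is *minimally almost convex* if $c_S(n)<2n$ for all large $n$.

The first condition is due to J. Cannon [Cann87]. The second already implies that $G$ is finitely presented, by I. Kapovich [Kapo02], and it bounds several filling functions, by T. Riley [Rile02]. M. Elder and S. Hermiller [ElHe05] showed that minimal almost convexity is not a commensurability invariant. A. Elvey Price [Elve16] showed that for $F_2\times F_2$ it depends on the generating set.

For Thompson's group

$$F=\left\langle x_0,x_1,x_2,\ldots \,\middle|\, x_i^{-1}x_jx_i=x_{j+1}\text{ for } i<j\right\rangle,$$

all previous results that we know of are negative. S. Cleary and J. Taback [ClTa03] proved that $F$ is not almost convex with respect to $\{x_0,x_1\}$. J. Belk and K.-U. Bux [BeBu05] proved that it is not even minimally almost convex with respect to this set. M. Horak, M. Stein and J. Taback [HST12] extended the latter result to every finite subset of $\{x_0,x_1,x_2,\ldots\}$ containing $x_0$ and $x_1$, and C. Wladis [Wlad07] extended it to the groups $F(n)$ with their standard generators.

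One might therefore expect $F$ to fail minimal almost convexity for every finite generating set. This is false:

**Theorem.** *Let $\Sigma$ be any finite generating set for $F$.*

1. *For every $\varepsilon>0$ there is a finite set $S\supseteq\Sigma$ such that $c_S(n)\le\varepsilon n$ for all large $n$. In particular, $F$ is minimally almost convex with respect to some finite generating set.*
2. *There is a set $S'\supseteq\Sigma$, with at most two additional elements, such that $c_{S'}(n)=2n$ for all $n\ge5$ with $n\equiv1\pmod 4$.*

Thus $\limsup c_S(n)/n$ has infimum $0$ and maximum $2$ as $S$ ranges over the finite generating sets of $F$. Moreover, minimal almost convexity can be gained and lost infinitely often along an increasing chain of generating sets.

The set $S$ in part (1) depends on $\varepsilon$. We have not been able to decide whether a single generating set can have a bounded, or even a sublinear, convexity function. In particular, the question in [HST12] of whether $F$ is almost convex for some generating set remains open.

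# 1 Search Trees

Until section 6, we let $F$ act on $[0,1]$ as in [CFP96], with products read as compositions. Edges of Cayley graphs join $f$ to $sf$, where $s$ is a generator. Let $N(f)$ be the number of carets in either tree of the reduced tree diagram for $f$.

A *key* is a dyadic rational in $(0,1)$. Intervals have dyadic endpoints, and are open unless written with square brackets. The *gaps* of a finite set are the components of its complement in $(0,1)$.

A *search tree* on an interval $H$ is a rooted binary tree whose vertices are the keys in $H$, such that the left descendants of each vertex are smaller than it and the right descendants are larger. The *subtree at* $k$ consists of $k$ and its descendants. Its vertices are the keys in an interval, which we call the *span* of $k$. For a tree on $(0,1)$, we regard the points $0$ and $1$ as ancestors of every key, and $0$ as an ancestor of $1$.

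**Observation 1.1.** *Let $T$ be a search tree on $(0,1)$.*

1. *The endpoints of the span of a key are its nearest ancestors to the left and to the right.*
2. *An ancestor of $k$ is also an ancestor of every key between itself and $k$.*
3. *Every open or closed interval has a highest point, which is an ancestor of all its other dyadic points.*
4. *The keys in an interval $H$, with the ancestor relation of $T$, form a search tree $T|H$. The subtree at $k$ in $T|H$ is the restriction to $H$ of the subtree at $k$ in $T$.*

A set of keys is a *top* of $T$ if it contains every key that is an ancestor of one of its members.

The *standard tree* $T_{\mathrm{id}}$ is the search tree on $(0,1)$ in which every key is the midpoint of its span. Its spans are the standard dyadic intervals. The adjective "standard" will always refer to this tree. For $f\in F$, let $T_f$ be obtained from $T_{\mathrm{id}}$ by relabeling each vertex $k$ as $f^{-1}(k)$. Put

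$$\Delta(f,f'):=\{k \mid \text{the subtrees at } k \text{ in } T_f \text{ and } T_{f'} \text{ differ}\}.$$

This set is a top of both trees, and clearly

$$\Delta(f,f'')\subseteq\Delta(f,f')\cup\Delta(f',f'').$$

**Proposition 1.2.** *The trees $T_f$ are exactly the search trees on $(0,1)$ in which all but finitely many keys have their standard subtrees. Moreover,*

$$|\Delta(f,f')|=N(f'f^{-1}).$$

**Proof.** A key has its standard subtree in $T_f$ if and only if $f$ maps its standard span linearly onto a standard dyadic interval. The keys for which this fails correspond to the carets in the domain tree of the reduced diagram for $f$. Hence $|\Delta(\mathrm{id},f)|=N(f)$. The general formula follows, since $\Delta(f,f')$ is the preimage of $\Delta(\mathrm{id},f'f^{-1})$ under $f$.

Conversely, suppose that only finitely many keys have nonstandard subtrees in a search tree $T$. They form a top, whose gaps carry standard subtrees. The order-preserving isomorphism $T\to T_{\mathrm{id}}$ maps each of these gaps linearly onto a standard dyadic interval. It is therefore given by an element of $F$. **q.e.d.**

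Put $W_f:=\Delta(\mathrm{id},f)$. We say that $f$ *disturbs* the keys in $W_f$ and, by convention, also the points $0$ and $1$. The ancestors of a disturbed point are disturbed, whether they are taken in $T_{\mathrm{id}}$ or in $T_f$.

**Remark 1.3.** Charging for the number of keys in a rearranged top, and restricting a sequence of trees to an interval of keys, are familiar ideas in the analysis of binary search trees; see R. Wilber [Wilb89]. The cuts of section 4 are a form of the move-to-root operation of B. Allen and I. Munro [AlMu78].

# 2 Estimating the Length of an Element

Our generating sets will be large balls in an auxiliary metric. Fix a positive multiple $A$ of 3, and put

$$w(t):=A+t+\frac{t^2}{A}.$$

A *route* is a finite sequence $f_0,\ldots,f_q$ in $F$. Its $i$-th step *costs* $w(|\Delta(f_{i-1},f_i)|)$, and the cost of the route is the sum of the costs of its steps. Let $d_A(f,f')$ be the least cost of a route from $f$ to $f'$, and put $\|f\|:=d_A(\mathrm{id},f)$. By proposition 1.2, $d_A$ is a right-invariant metric.

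Call a route *tame* if each of its steps costs at most $1300A$.

**Lemma 2.1.** *For all $f,f'\in F$,*

$$|\Delta(f,f')|\le d_A(f,f')\le 36\,|\Delta(f,f')|+3A.$$

*Furthermore, every cheapest route is tame.*

**Proof.** The first inequality holds because $w(t)\ge t$ and $\Delta$ is subadditive.

For the second, we use the fact that every $f\in F$ has length at most $4N(f)$ with respect to $\{x_0,x_1\}$; see [ClTa04, Theorem 3.1]. Cut a shortest word for $f$ into at most $12N(f)/A+1$ pieces of length at most $A/3$. Since $N(x_0)=2$ and $N(x_1)=3$, each piece has at most $A$ carets, and so costs at most $3A$.

Finally, a step of size $t$ in a cheapest route satisfies $w(t)\le36t+3A$. This forces $t\le36A$, and hence $w(t)\le1300A$. **q.e.d.**

For $L>1300A$, put

$$S(A,L):=\{s\in F \mid 0<\|s\|\le L\}.$$

This set is finite and contains $x_0$ and $x_1$. It contains any given finite set of nontrivial elements once $L$ is large. Let $\ell$ denote word length with respect to $S(A,L)$.

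**Lemma 2.2.** *The endpoints of a tame route of cost $K$ are joined in the Cayley graph by a path of length at most $K/(L-1300A)+1$ whose vertices lie on the route. In particular,*

$$\frac{\|f\|}{L}\le\ell(f)\le\frac{\|f\|}{L-1300A}+1.$$

**Proof.** Group consecutive steps greedily into blocks of cost at most $L$. Every block but the last costs more than $L-1300A$. This gives the path and the upper bound. The lower bound is the triangle inequality. **q.e.d.**

# 3 The Main Theorem

**Theorem 3.1.** *For every $\varepsilon>0$ there is an $A$ such that, for all sufficiently large $L$, the set $S=S(A,L)$ satisfies $c_S(n)\le\varepsilon n$ for all large $n$.*

This implies part (1) of the theorem in the introduction. We make no attempt to economize on constants. Choose $\eta\le\min\{1/2,\,10^{-5}\varepsilon\}$ such that $1/\eta$ is a positive integer, and put

$$\sigma:=\frac{\eta^2}{200},\qquad \beta:=\frac{20000\,\eta}{\sigma}.$$

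Then choose $A$ so large that

$$\frac{2(3\beta+2)}{A}\le\frac{\sigma}{4}.\tag{1}$$

The theorem reduces to the following statement about $d_A$.

**Proposition 3.2.** *Let $R$ be sufficiently large, and suppose that*

$$R/2\le\|g\|\le R,\qquad \|h\|\le R,\qquad d_A(g,h)\le3\sigma R.$$

*Then there is a tame route from $g$ to $h$ such that:*

1. *Its cost is at most $40000\,\eta R$.*
2. *Each of its vertices $f$ satisfies $\|f\|\le(1+\sigma/2)R$.*

**Proof of Theorem 3.1.** Take any $L\ge2600A/\sigma$, so that $L-1300A\ge(1-\sigma/2)L$. Let $n$ be large, and let $g',h'\in B_n$ be at distance 2. If one of them lies in $B_{n-1}$, a geodesic between them stays in $B_n$. So assume that both have length $n$.

Put $m:=\lceil\sigma n\rceil$. Follow geodesics from $g'$ and $h'$ toward the identity for $m$ steps, arriving at $g$ and $h$. Put $R:=L(n-m)$. By lemma 2.2, we have $\|g\|,\|h\|\le R$ and

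$$\|g\|\ge(1-\sigma/2)L(n-m-1)\ge R/2.$$

Also $d_A(g,h)\le L(2m+2)\le3\sigma R$. Proposition 3.2 therefore provides a route from $g$ to $h$, which lemma 2.2 turns into a path.

Every vertex $f$ of this path satisfies

$$\ell(f)\le\frac{(1+\sigma/2)(1-\sigma)}{1-\sigma/2}\,n+1\le n,$$

since the coefficient of $n$ is less than 1. Together with the two geodesic segments, we obtain a path from $g'$ to $h'$ in $B_n$ of length at most

$$2m+\frac{40000\,\eta n}{1-\sigma/2}+1\le10^5\eta n\le\varepsilon n.\qquad\textbf{q.e.d.}$$

Proposition 3.2 is proved in section 5. Here is the idea.

In the examples of [BeBu05], one can approach the identity by moving the pointer to the left or to the right, and these choices exclude one another. We look instead for a simplification that can be applied to all elements at once. The essential feature of the cost $w$ is that a step can carry a bounded number of extra keys at a negligible relative price. The proof has three stages:

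1. Find an interval $I$ in which the last part of a cheapest route to $g$ does a definite amount of work.
2. Construct a map $\Phi\colon F\to F$ that keeps the endpoints of $I$ near the root and omits all avoidable work inside $I$. It fixes the identity, hardly increases distances, and decreases $\|g\|$ substantially. This leaves room to join $\Phi(g)$ to $\Phi(h)$ directly.
3. Move from $g$ to $\Phi(g)$, and from $h$ to $\Phi(h)$, in short hops through other maps of the same kind.

# 4 Cutting and Combing

A *plan* $\pi$ consists of a finite set $C$ of keys, called *cuts*, and a collection of gaps of $C$, called *reset gaps*. We require the endpoints of each reset gap to be *comparable*, meaning that one is a standard ancestor of the other.

Let $G$ be a reset gap. Its *chain* $a_0,\ldots,a_p$ consists of the deeper endpoint of $G$ and the standard ancestors of this endpoint in $\overline G$, listed from the top down. The chain is monotone, and $a_0$ and $a_p$ are the endpoints of $G$. The keys between $a_{i-1}$ and $a_i$ form a standard subtree, and they are standard descendants of $a_i$. If $a_i$ is a key, then $a_{i-1}$ is an endpoint of its standard span.

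For $1\le j\le p$, the *comb* $\mathsf K_j$ is a search tree on the interval between $a_0$ and $a_j$. The comb $\mathsf K_1$ is the standard subtree on its interval. The comb $\mathsf K_{j+1}$ has root $a_j$, and its two branches are $\mathsf K_j$ and the standard subtree between $a_j$ and $a_{j+1}$.

**Example 4.1.** The gap $(1/16,1)$ has chain $1,\,1/2,\,1/4,\,1/8,\,1/16$. In the standard tree, the keys $1/2,1/4,1/8$ descend to the left in this order. In $\mathsf K_4$, they descend to the right in the opposite order.

**Observation 4.2.** *The comb $\mathsf K_j$ is a subtree of $\mathsf K_{j'}$ for $j\le j'$. Every key of a comb that is not on the chain has its standard subtree.*

Now let $f\in F$. The members of the chain disturbed by $f$ form an initial segment. If this segment is nonempty, we call its last member $a_j$ the *tip* of $G$. If $j\ge1$, we call the interval between $a_0$ and $a_j$ the *combed part* of $G$. Note that every disturbed key in $G$ is either the tip or lies in the combed part.

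Let $C_f$ be the set of keys that are disturbed cuts or tips. Then $C_f\subseteq W_f$, and each combed part is a gap of $C_f$. We build a new search tree as follows:

1. Put the keys of $C_f$ at the top, with the smallest at the root and each of the others the right child of its predecessor.
2. On each combed part, use the corresponding comb.
3. On every other gap $H$ of $C_f$, use $T_f|H$.

**Lemma 4.3.** *Every key not disturbed by $f$ has its standard subtree in the new tree.*

**Proof.** Let $k$ be undisturbed. Its standard span contains no disturbed key, and so lies in a gap of $C_f$. If this gap is not a combed part, the subtree at $k$ is inherited from $T_f$. If it is a combed part, then $k$ is not on the chain, and observation 4.2 applies. **q.e.d.**

By proposition 1.2, the new tree represents an element $\Phi_\pi(f)\in F$. Lemma 4.3 shows that $\Phi_\pi(\mathrm{id})=\mathrm{id}$. For the empty plan, $\Phi_\pi$ is the identity map.

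**Lemma 4.4.** *Let $f,f'\in F$, and let $O(f,f')$ be the union of the reset gaps whose endpoints are disturbed by both $f$ and $f'$. Then*

$$\Delta\bigl(\Phi_\pi(f),\Phi_\pi(f')\bigr)\subseteq C_f\cup C_{f'}\cup\bigl(\Delta(f,f')\setminus O(f,f')\bigr).$$

**Proof.** Let $k$ be a key outside the right-hand side. We show that it has the same subtree in both new trees. If $k\in O(f,f')$, then both trees carry the full comb on the reset gap containing $k$, and we are done.

Otherwise $k\notin\Delta(f,f')$, so $k$ is disturbed by both elements or by neither. If by neither, lemma 4.3 applies. If $k$ is disturbed by both and lies in a reset gap, then it lies in the combed part for both, and observation 4.2 applies.

It remains to treat a key $k\notin\Delta(f,f')$ lying in no reset gap. It has the same subtree in $T_f$ and $T_{f'}$; let $J$ be its span. Its two new subtrees are the restrictions of this common subtree to the gaps of $C_f$ and of $C_{f'}$ that contain $k$. So it suffices to show that

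$$C_f\cap J=C_{f'}\cap J.$$

Since $J$ misses $\Delta(f,f')$, the elements $f$ and $f'$ disturb the same keys in $J$. This takes care of the disturbed cuts.

Suppose that $a_j\in J$ is a tip for $f$. Then $f'$ also disturbs $a_j$, so if $j=p$, it is a tip for $f'$. If $j<p$, then $a_{j+1}$ is not disturbed by $f$ and has its standard span in $T_f$. Since $a_j$ is an endpoint of this span, it is an ancestor of $a_{j+1}$ in $T_f$. Hence $a_{j+1}\in J$, so $f'$ does not disturb $a_{j+1}$ either. Again $a_j$ is a tip for $f'$. The reverse inclusion is symmetric. **q.e.d.**

**Corollary 4.5.** *Let $\pi$ have at most $\beta$ cuts, and let $f_0,\ldots,f_q$ be a route of cost $K$. Then its image under $\Phi_\pi$ costs at most*

$$(1+\sigma/4)K-\sum_{i=1}^q\bigl|\Delta(f_{i-1},f_i)\cap O(f_{i-1},f_i)\bigr|.$$

*In particular, $\Phi_\pi$ is $(1+\sigma/4)$-Lipschitz for $d_A$, and $\|\Phi_\pi(f)\|\le(1+\sigma/4)\|f\|$ for all $f$.*

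**Proof.** There are at most $\beta+1$ reset gaps, so $|C_f\cup C_{f'}|\le\gamma:=3\beta+2$ for all $f$ and $f'$. By (1), we have $\gamma\le A$.

Consider a step that changes $t$ keys, of which $u$ lie in $O(f_{i-1},f_i)$. By lemma 4.4, its image changes at most $t-u+\gamma$ keys. Since $w$ has slope at least 1 on $[0,\infty)$,

$$w(t-u+\gamma)\le w(t+\gamma)-u\le w(t)+\frac{2\gamma}{A}(A+t)-u\le\Bigl(1+\frac{\sigma}{4}\Bigr)w(t)-u.$$

Now sum over the steps. **q.e.d.**

# 5 Proof of Proposition 3.2

Throughout this section, $R$ is large in terms of $\eta$ and $A$.

Fix a cheapest route $\mathrm{id}=f_0,\ldots,f_q=g$, and let $j$ be the largest index with $d_A(f_j,g)\ge\eta R$. The part of the route after $f_j$ costs at most $\eta R+1300A$. Put

$$\mathcal F:=\{f_j,\ldots,f_q,h\},\qquad X:=\bigcup_{i>j}\Delta(f_{i-1},f_i),\qquad Y:=X\cup\Delta(g,h).$$

Since $X\supseteq\Delta(f_j,g)$, lemma 2.1 gives

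$$|X|\ge\eta R/40,\qquad |Y|\le2\eta R.$$

The set $Y$ consists of the keys whose subtrees are not the same for all members of $\mathcal F$. It is therefore a top of $T_f$ for each $f\in\mathcal F$. Also put

$$V:=\bigcup_{f\in\mathcal F}W_f,\qquad W:=\bigcap_{f\in\mathcal F}W_f.$$

Both sets are tops of the standard tree. The set $V$ is also a top of $T_f$ for each $f\in\mathcal F$, since a key outside $V$ has a standard subtree that misses $V$. We have

$$V\setminus W\subseteq Y\subseteq V\subseteq W_g\cup Y,$$

and hence $|V|\le2R$.

**Lemma 5.1.** *There is an interval $I=(b_1,b_2)$ with endpoints in $E:=(Y\cap W)\cup\{0,1\}$ such that:*

1. $|X\cap I|\ge\eta^2R/40-2$.
2. *The set $Z:=Y\cup(V\cap I)$ has at most $5\eta R$ elements.*
3. *The set $Z$ is a top of both $T_g$ and $T_h$.*

**Proof.** We first claim that if a gap $H$ of $E$ contains a key $k\in Y$, then $V\cap H\subseteq Y$.

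Such a key $k$ is not in $W$. Among $k$ and its standard ancestors, let $k'$ be the highest key outside $W$, and let $J$ be its standard span. Then $J$ misses $W$, and the endpoints of $J$ lie in $W\cup\{0,1\}$. Also $k'\in V\setminus W\subseteq Y$. Some $f\in\mathcal F$ does not disturb $k'$, so the endpoints of $J$ are ancestors of $k'$ in $T_f$. They therefore lie in $Y\cup\{0,1\}$ as well. Thus $J$ is a gap of $E$, so $J=H$, and $V\cap H\subseteq V\setminus W\subseteq Y$. This proves the claim.

Now divide $V$ into $1/\eta$ runs of consecutive elements, each of size at most $2\eta R+1$. One run contains at least $\eta|X|$ elements of $X$. Let $k_1$ and $k_2$ be the first and last of these. Let $b_1$ be the largest element of $E$ with $b_1\le k_1$, and let $b_2$ be the smallest with $b_2\ge k_2$. Then condition (1) holds. By the claim, every element of $V\cap I$ lies in the chosen run or in $Y$, which gives condition (2).

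For condition (3), let a key $a$ be an ancestor of $k\in V\cap I$ in $T_g$ or $T_h$. Then $a\in V$. If $a\notin I$, observation 1.1 shows that $a$ is equal to, or is an ancestor of, one of the $b_i$. This $b_i$ is a key in $Y$, so $a\in Y$. **q.e.d.**

We now choose the cuts. Put $\rho:=\lceil\sigma R/300\rceil$. For each $f\in\{g,h\}$, select three subsets of $Z$, each with at most $|Z|/\rho$ elements:

- Classify the keys of $Z$ by the number of their ancestors to the left in $T_f$, modulo $\rho$. Select a smallest of the $\rho$ classes.
- Do the same for ancestors to the right.
- Select every $\rho$-th element of $W_f\cap I$, in increasing order.

Let $P_0$ consist of $b_1$, $b_2$, and the selected keys in $I$. For each pair $b<b'$ of consecutive points of $P_0$, add the highest point of $[b,b']$ in the standard tree. Call the resulting set $P$. Let $C$ consist of all selected keys together with the keys in $P$. The added points lie in $V\cap I$ because $V$ is a top of the standard tree. Hence $C\subseteq Z$, and

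$$|C|\le12\,|Z|/\rho+4\le\beta.$$

Consecutive points of $P$ are comparable. Equivalently, $P$ contains the highest point of $[b,b']$ for all $b<b'$ in $P$. In this second form, the property passes to the points of $P$ disturbed by a given element. It also passes to $P\cap(W\cup\{0,1\})$.

We may therefore define a plan $\pi$ as follows. Its set of cuts is

$$C^*:=C\setminus(I\setminus W),$$

and its reset gaps are all the gaps of $C^*$ contained in $I$. Write $\Phi:=\Phi_\pi$.

**Lemma 5.2.** *A cheapest route from $\Phi(g)$ to $\Phi(h)$ costs at most $4\sigma R$, and its vertices have norm at most $(1+\sigma/4)R$.*

**Proof.** Every member of $\mathcal F$ disturbs the endpoints of every reset gap. Hence $O(f_{i-1},f_i)=I\setminus C^*$ for $i>j$. Corollary 4.5 and lemma 5.1 give

$$\|\Phi(g)\|\le(1+\sigma/4)R-\bigl(|X\cap I|-\beta\bigr)\le(1+\sigma/4)R-4\sigma R,$$

because $4\sigma=\eta^2/50$. On the other hand,

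$$d_A\bigl(\Phi(g),\Phi(h)\bigr)\le(1+\sigma/4)\,3\sigma R\le4\sigma R.$$

The lemma follows from the triangle inequality. **q.e.d.**

**Lemma 5.3.** *Let $f\in\{g,h\}$. There are plans $\pi_0,\ldots,\pi_t$, where $t\le3\beta+1$, each with at most $\beta$ cuts, such that $\Phi_{\pi_0}(f)=f$, $\Phi_{\pi_t}(f)=\Phi(f)$, and*

$$\bigl|\Delta\bigl(\Phi_{\pi_{i-1}}(f),\Phi_{\pi_i}(f)\bigr)\bigr|\le2\rho+\beta\qquad\text{for all } i.$$

**Proof.** We start from the empty plan and proceed in three phases. All cuts will belong to $C\cap W_f$. Consequently, every reset gap carries its full comb, and every tip is an endpoint of its gap. In each move, it suffices to show that at most $2\rho$ keys outside $C$ have their subtrees changed.

*Phase 1.* Add the keys of $C\cap W_f$ as cuts, one at a time, in order of increasing depth in $T_f$. No gaps are reset.

Suppose that we add $b$, which lies in the current gap $H$. Apart from cuts, only the ancestors of $b$ in $T_f|H$ have their subtrees changed. These ancestors lie in $Z\cap W_f$. None of them lies in $C$, since it would already have been added.

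Those to the right of $b$ are consecutive in the list of all right ancestors of $b$. Their own numbers of right ancestors are therefore consecutive integers. As they avoid the selected residue class, there are fewer than $\rho$ of them. The same holds on the left.

*Phase 2.* Declare the gaps contained in $I$ to be reset, one at a time. This is allowed, since consecutive disturbed points of $P$ are comparable.

By lemma 4.3, resetting $G$ changes subtrees only at cuts and at keys of $W_f\cap G$. There are fewer than $\rho$ of the latter, because every $\rho$-th element of $W_f\cap I$ is a cut. Since the chain of $G$ is disturbed, it has fewer than $\rho$ members inside $G$.

*Phase 3.* Remove the cuts in $I\setminus W$, one at a time, in order of decreasing standard depth. Keep all gaps in $I$ reset. We check inductively that each of these gaps has comparable endpoints and fewer than $\rho$ chain members in its interior.

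Suppose that we remove $b$, whose adjacent gaps are $(b^-,b)$ and $(b,b^+)$. The standard descendants of $b$ lie outside $W$. So they are not endpoints of $I$, and any of them that were cuts in $I$ have already been removed. Hence $b^-$ and $b^+$, being comparable with $b$, are ancestors of $b$. In particular, they are comparable with each other.

Say $b^-$ is the deeper one; the other case is symmetric. A chain member inside $(b^-,b^+)$ is an ancestor of $b^-$, and hence of $b$, and it lies to the right of both. It thus belongs to the chain of $(b,b^+)$. This completes the induction. By observation 4.2, the only subtrees that change are those at cuts and at the members of the two old chains.

At the end of phase 3, the set of cuts is $C^*\cap W_f$, and the reset gaps are those of $\pi$. This plan sends $f$ to $\Phi(f)$. The three phases take at most $\beta$, $\beta+1$ and $\beta$ moves. **q.e.d.**

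**Proof of Proposition 3.2.** By corollary 4.5, all the elements $\Phi_{\pi_i}(f)$ in lemma 5.3 have norm at most $(1+\sigma/4)R$. By lemma 2.1, consecutive ones are at distance at most

$$36(2\rho+\beta)+3A\le\sigma R/4.$$

Join them by cheapest routes. This gives tame routes from $g$ to $\Phi(g)$ and from $h$ to $\Phi(h)$ whose vertices have norm at most $(1+\sigma/2)R$. Connect these by the route of lemma 5.2. The total cost is at most

$$2(3\beta+1)\,\frac{\sigma R}{4}+4\sigma R\le2\beta\sigma R=40000\,\eta R.\qquad\textbf{q.e.d.}$$

**Remark 5.4.** The extra keys in corollary 4.5 are paid for at every step of a route. For fixed $A$, the loss is thus a fixed fraction of $R$, and the interval $I$ must be large enough to make up for it. This is why the method does not give a sublinear bound for a single generating set.

# 6 Restoring Nonconvexity

We now prove part (2) of the theorem in the introduction. The argument adapts the four-stage picture of Belk and Bux [BeBu05], with two characters of $F$ taking the place of the length formula.

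As in [BeBu05], regard $F$ as the group of piecewise-linear homeomorphisms of $\mathbb R$ with finitely many breakpoints, all dyadic, with slopes that are powers of 2, and of the form $t\mapsto t+\kappa_\pm(f)$ near $\pm\infty$ for integers $\kappa_\pm(f)$. The maps $\kappa_\pm\colon F\to\mathbb Z$ are homomorphisms.

Adding one element if necessary, we may assume that $\Sigma$ contains a nontrivial element $z$ of bounded support. Choose $D\ge1$ so that every $s\in\Sigma^{\pm1}$ has its breakpoints in $(-D,D)$ and satisfies $|\kappa_\pm(s)|\le D$. Let $\tau$ be the translation by an integer $M\ge100D$, and put $S':=\Sigma\cup\{\tau\}$.

**Theorem 6.1.** *For each $n\ge1$, there are elements $l,r$ at distance 2 in the ball $B_{4n+1}$ for $S'$ such that every path from $l$ to $r$ in this ball has length at least $8n+2$.*

The elements $u:=\tau^{-n}z\tau^n$ and $v:=\tau^nz\tau^{-n}$ have disjoint supports, so they commute. Put

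$$\begin{aligned} l&:=\tau uv=\tau^{1-n}z\,\tau^{2n}z\,\tau^{-n},\\ r&:=\tau^{-1}vu=\tau^{n-1}z\,\tau^{-2n}z\,\tau^{n}.\end{aligned}$$

Both lie in $B_{4n+1}$. Since $l=\tau^2r$ and no generator changes $\kappa_-$ by more than $M$, they are at distance 2.

Say that $f$ has a *left mark* if it has a breakpoint $t\le-nM+D$, and a *right mark* if it has a breakpoint $t\ge nM-D$. The elements $l$ and $r$ have both marks, while the identity has neither. An edge is a *left edge* if exactly one of its ends has a left mark, and *right edges* are defined likewise. Call the edges labeled by $\Sigma$ *short*. Left and right edges are short, since left multiplication by $\tau$ preserves the set of breakpoints.

Put $Q:=nM-3D$. Suppose that $sf$ has a breakpoint $t\le-nM+D$ while $f$ has no left mark. Then $t+\kappa_-(f)$ is a breakpoint of $s$, so $\kappa_-(f)>nM-2D$. Hence $\kappa_->Q$ at both ends of a left edge. Similarly, $\kappa_+<-Q$ at both ends of a right edge.

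**Observation 6.2.** *Consider a path of length $\lambda\le8n+1$, with $e$ short edges, that starts at $\mathrm{id}$ or at $l$. Then:*

1. *At each of its vertices, $|\kappa_+-\kappa_-|\le2De$. Hence $\kappa_-<-Q+2De$ at the ends of its right edges.*
2. *None of its edges is both a left edge and a right edge, since $2De<2Q$.*
3. *The total variation of $\kappa_-$ along it is at most $M(\lambda-e)+De$.*

**Lemma 6.3.** *If $f\in B_{4n+1}$ has both marks, then $|\kappa_-(f)|>M/2$, and $\kappa_+(f)$ has the same sign as $\kappa_-(f)$.*

**Proof.** A geodesic from the identity to $f$ contains a left edge and a right edge, so it has $e\ge2$ short edges. In whichever order these two edges occur, comparing the variation of $\kappa_-$ with observation 6.2 gives

$$4Q-4De-|\kappa_-(f)|\le M(4n+1-e)+De.$$

Therefore

$$|\kappa_-(f)|\ge M(e-1)-12D-5De\ge(M-22D)(e-1),$$

which exceeds both $M/2$ and $2De$. **q.e.d.**

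Call such an element $f$ *positive* or *negative* according to this sign. Then $l$ is positive and $r$ is negative. No positive vertex is adjacent to a negative one.

**Proof of Theorem 6.1.** Suppose that a path of length $\lambda\le8n+1$ joins $l$ to $r$ in $B_{4n+1}$. Let $f'$ be its first negative vertex, and let $f$ be the last positive vertex before $f'$. There are vertices strictly between $f$ and $f'$, and none of them has both marks.

Since $\kappa_+(f)>0$, the edge leaving $f$ is not a right edge. So it removes the left mark and keeps the right mark. Similarly, the vertex before $f'$ has only the left mark, and the edge entering $f'$ creates the right mark. In between, the right mark must disappear before the left mark returns.

Thus the path contains a left edge, a right edge, a left edge and a right edge, in this order. In particular, it has $e\ge4$ short edges. Since $\kappa_-$ starts at $M$ and ends at $-M$, observation 6.2 gives

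$$M(\lambda-e)+De\ge(Q-M)+3(2Q-2De)+(Q-2De-M).$$

The right-hand side equals $(8n-2)M-24D-8De$. Hence

$$\lambda\ge8n-2+e-\frac{(24+9e)D}{M}\ge8n-2+0.85\,e>8n+1,$$

a contradiction. **q.e.d.**

# References

[AlMu78] B. Allen and I. Munro, *Self-organizing binary search trees*, J. ACM 25 (1978), 526–535.

[BeBu05] J. Belk and K.-U. Bux, *Thompson's group $F$ is maximally nonconvex*, Contemp. Math. 372 (2005), 131–146. First circulated as *Thompson's group $F$ is not minimally almost convex*, arXiv:math/0301141.

[Cann87] J. Cannon, *Almost convex groups*, Geom. Dedicata 22 (1987), 197–210.

[CFP96] J. Cannon, W. Floyd and W. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.

[ClTa03] S. Cleary and J. Taback, *Thompson's group $F$ is not almost convex*, J. Algebra 270 (2003), 133–149.

[ClTa04] S. Cleary and J. Taback, *Combinatorial properties of Thompson's group $F$*, Trans. Amer. Math. Soc. 356 (2004), 2825–2849; arXiv:math/0208117.

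[ElHe05] M. Elder and S. Hermiller, *Minimal almost convexity*, J. Group Theory 8 (2005), 239–266.

[Elve16] A. Elvey Price, *A Cayley graph for $F_2\times F_2$ which is not minimally almost convex*, arXiv:1611.00101.

[HST12] M. Horak, M. Stein and J. Taback, *A note on convexity properties of Thompson's group $F$*, J. Group Theory 15 (2012); arXiv:0801.1862.

[Kapo02] I. Kapovich, *A note on the Poénaru condition*, J. Group Theory 5 (2002), 119–127.

[Rile02] T. Riley, *The geometry of groups satisfying weak almost-convexity or weak geodesic-combability conditions*, J. Group Theory 5 (2002), 513–525.

[Wilb89] R. Wilber, *Lower bounds for accessing binary search trees with rotations*, SIAM J. Comput. 18 (1989), 56–67.

[Wlad07] C. Wladis, *Thompson's group $F(n)$ is not minimally almost convex*, New York J. Math. 13 (2007), 437–481.
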